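\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\begin{titlepage}
\begin{center}
{\LARGE\bf Exact Excitation of Prescribed Charges\\[2mm] on the BTZ Horizon}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{15mm}

\begin{abstract}
We determine which horizontal charges of the BTZ black hole can be excited by falling matter in the full nonlinear theory. The matter is one real scalar field with any even potential. A nonextremal state is labeled by the densities $P(\phi)$ and $K(\phi)$ of its supertranslation and superrotation charges. We prove that matter crossing every horizon generator can turn one state into another if and only if $P$ increases at every angle. The change of $K$ is unrestricted, and no symmetry or smallness is assumed. The solutions have any prescribed finite differentiability, and their exterior is exactly BTZ after a finite advanced time. In particular, every transition between nonextremal BTZ black holes that raises the entropy is realized. We also obtain the sharp entropy cost of recording given data in the charges.
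\end{abstract}
\end{titlepage}

\section{Introduction}

It is an old question where the states counted by the black hole entropy reside. Carlip \cite{c} suggested that they arise from diffeomorphisms which cease to be gauge at the horizon. A concrete symmetry of this kind was found in \cite{hss}. It consists of angle-dependent time translations and angular diffeomorphisms, now called horizon supertranslations and superrotations \cite{dggp}. Its charges, the horizontal charges or soft hair, distinguish infinitely many states of equal mass and spin. Their dynamical relevance depends on whether physical processes can move a black hole among these states.

Hotta \cite{h} showed that some such processes exist. He let a free scalar field fall into a spinless BTZ black hole and solved the Einstein equation to first order in the stress tensor. The boundary condition survives, and the supertranslation charges record the angular distribution of the absorbed energy. Linear calculations have since been made for Rindler horizons \cite{hty}, for shock waves on the Schwarzschild background \cite{shock} and for plunging particles \cite{cdhh}. Horizon memory has been defined geometrically \cite{rw} and studied nonlinearly by characteristic evolution \cite{cce}. The charges and their flux laws are known exactly on general null boundaries \cite{flux}.

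These works compute the change of the charges in a given process. The inverse problem is to prescribe both states and to ask whether a process exists. The flux laws do not settle it, since a general wave leaves radiation behind and does not connect two exact black holes. The appropriate tool is characteristic gluing, developed near given backgrounds in \cite{acr,cr,ccg} and for large data by Kehle and Unger \cite{ku}. Czimek \cite{cz} has recently glued Kerr spheres to extremal Kerr horizons of sufficiently large mass. Closest to our setting, McSharry, Reall and Santos \cite{mrs} proved a third law for the BTZ black hole. They also constructed transitions between nonextremal BTZ black holes, for particular scalar profiles and a range of parameters. As far as we know, the set of reachable horizontal states has not been determined for any black hole.

In this paper we solve the inverse problem for the nonextremal BTZ black hole, with matter that crosses every generator. We prove that the only obstruction is the area law applied to each generator separately. Both infinite families of charges are prescribed exactly, for arbitrary spin and with full backreaction. The proof joins many weak pulses, in the spirit of Christodoulou's reversible transformations \cite{chr}, and corrects each pulse so that it connects two exact states. In the final section we derive the entropy cost of writing data on the horizon.

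\section{Horizontal Charge and Nonlinear Boundary Data}

We study the action
\begin{equation}
S=\frac{1}{16\pi G}\int d^3x\sqrt{-g}\left[{\cal R}+2\mu^2-(\nabla\psi)^2-2U(\psi)\right],
\end{equation}
where $\mu>0$ and $U$ is smooth and even with $U(0)=0$. A free field of any mass is included. Near a null surface ${\cal H}=\{r=0\}$ we use Gaussian null coordinates,
\begin{equation}
ds^2=-F\,dv^2+2\,dv\,dr+R^2(d\phi+W dv)^2,\qquad F=O(r^2),\quad W=O(r).
\label{metric}
\end{equation}
The angle $\phi$ labels the generators, $v$ is affine along them, and $r>0$ is the outside. Subscripts $v,r,\phi$ denote partial derivatives. A prime denotes the derivative of a function of one variable.

Fix $\epsilon>0$ and put $v=e^{u/2\epsilon}$, $vr=2\epsilon^2\Delta$, $\Delta=e^{-\rho/\epsilon}$. Then $2\,dv\,dr=-\Delta(du^2+2\,du\,d\rho)$, $Fdv^2=O(\Delta^2)$ and $Wdv=O(\Delta)$. Hence the boundary condition of \cite{h} holds exactly. Its charges are the following integrals on ${\cal H}$:
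\begin{equation}
Q^{(T)}_m=\frac{1}{16\pi G\epsilon}\oint Pe^{im\phi}d\phi,\qquad
Q^{(\Phi)}_m=\frac{1}{8\pi G}\oint Ke^{im\phi}d\phi,
\end{equation}
where
\begin{equation}
P=R-vR_v,\qquad K=\tfrac12R^3W_r .
\end{equation}
The sign is chosen so that $Q^{(\Phi)}_0$ is the angular momentum. We compare the charges only at times when no matter crosses ${\cal H}$, so the scalar field adds no nonintegrable term.

The $rr$, $r\phi$ and $\phi\phi$ components of the Einstein equation are
\begin{align}
&R_{rr}=-R\psi_r^2,\qquad K_r=R\psi_r\psi_\phi,\nonumber\\
&\tfrac12F_{rr}=\mu^2-U+\frac{3K^2}{R^4}+\frac{\psi_\phi^2}{2R^2}
-\psi_r\left(\psi_v-W\psi_\phi+\tfrac12F\psi_r\right),
\label{radial}
\end{align}
and the scalar equation is
\begin{equation}
(R\psi_r)_v+(R\psi_v+RF\psi_r-RW\psi_\phi)_r+(\psi_\phi/R-RW\psi_r)_\phi=RU'(\psi).
\label{wave}
\end{equation}
On ${\cal H}$ the $vv$, $v\phi$ and $vr$ components are
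\begin{align}
&R_{vv}=-R\psi_v^2,\qquad K_v=-R\psi_v\psi_\phi,\nonumber\\
&R_{rv}=(\mu^2-U)R-\frac{K^2}{R^3}+\left(\frac{K}{R^2}\right)_\phi-\frac{\psi_\phi^2}{2R}.
\label{hor}
\end{align}
No other equation is needed. To see this, write the Einstein equation as $E_{ab}=0$. Given eqns (\ref{radial}) and (\ref{wave}), the Bianchi identity yields $(RE_{vr})_r=(RE_{v\phi})_r=0$, and once these two components vanish it yields $(RE_{vv})_r=0$.

Eqn (\ref{hor}) contains the known flux laws \cite{flux} in the form
\begin{equation}
P_v=vR\psi_v^2,\qquad K_v=-R\psi_v\psi_\phi .
\label{flux}
\end{equation}
Replacing $R$ by a constant in the first one gives the formula of \cite{h}.

The BTZ black hole with horizon radius $r_+$ and spin $J$ has the mass parameter $M=\mu^2r_+^2+J^2/4r_+^2$. It is nonextremal if $\kappa=\mu^2r_+-J^2/4r_+^3>0$. With $A(R)=\mu^2R^2-M+J^2/4R^2$, its metric is
\begin{equation}
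R=r_++\kappa vr,\qquad F=\frac{A(R)}{\kappa^2v^2}-\frac{2r}{v},\qquad
W=\frac{J}{2\kappa v}\left(\frac1{r_+^2}-\frac1{R^2}\right).
\label{btz}
\end{equation}
Here $F/r^2$ and $W/r$ are smooth functions of $vr$, and $v=0$ is the past horizon. The densities are $(P,K)=(r_+,J/2)$, which we call a standard state.

The horizontal symmetry acts on ${\cal H}$ by the substitution $v\to e^{-T(\phi)}v$, $\phi\to\Phi(\phi)$, where $T$ is periodic and $\Phi$ is a circle diffeomorphism with $\Phi'>0$. It transforms the densities linearly:
\begin{equation}
P\to\Phi'\,P\circ\Phi,\qquad K\to\Phi'^2\,K\circ\Phi+T'\Phi'\,P\circ\Phi .
\label{sym}
\end{equation}
We define a \emph{state} to be a smooth pair $z=(P,K)$ with
\begin{equation}
P>0,\qquad \left|\oint\frac KP\,d\phi\right|<\mu\oint P\,d\phi .
\label{state}
\end{equation}
The states are exactly the images of the standard ones. Indeed, $r_+$ and $J$ are recovered from $2\pi r_+=\oint P\,d\phi$ and $\pi J/r_+=\oint(K/P)\,d\phi$, and then $\Phi$ and $T$ follow by integration.

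The choice of ${\cal H}$ requires care beyond perturbation theory. If $R_v=0$ initially, eqn (\ref{hor}) shows that any flux drives $R$ to zero at finite $v$. We therefore take ${\cal H}$ to be the event horizon, on which $R_v=0$ finally. At early times it is an expanding null surface in the initial black hole. We now describe such surfaces.

We call $(R,R_v,K,R_r)$ the data of a cut $v={\rm const}$ of ${\cal H}$. For $\ell=\partial_v$, $\bar\ell=\partial_r$ and $e=R^{-1}\partial_\phi$ we have on ${\cal H}$
\[
\nabla_\ell\ell=0,\quad \nabla_\ell e=-\frac K{R^2}\ell,\quad
\nabla_\phi\ell=R_ve-\frac KR\ell,\quad \nabla_\phi e=-R_r\ell-R_v\bar\ell .
\]
The tilted cut $v=h(\phi)$ has the tangent $\partial_\phi+h'\ell$. Its frame is $\ell$, $\bar\ell-ye-\frac12y^2\ell$, $e+y\ell$, where $y(\phi)=h'/R$. Inserting this frame, we find its data:
\begin{equation}
\left(R,\ R_v,\ K+R_vh',\ R_r-y'+\frac{2Ky}{R}+\tfrac12R_vy^2\right)_{v=h(\phi)} .
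\label{tilt}
\end{equation}
On the horizon of eqn (\ref{btz}) these are $(r_+,0,J/2,{\cal L}_+h)$, where
\begin{equation}
{\cal L}_\pm h=\kappa h-\frac{h''}{r_+}\pm\frac{Jh'}{r_+^2}.
\end{equation}
Exchanging $\ell$ and $\bar\ell$ reverses the sign of $K$. The same calculation then shows that the outgoing null surface from the circle $r=h(\phi)$ of the past horizon has the initial data $(r_+,{\cal L}_-h,J/2,0)$.

The Fourier symbols of ${\cal L}_\pm$ have real part $\kappa+m^2/r_+>0$, so both operators are isomorphisms $C^s(S^1)\to C^{s-2}(S^1)$. Using also eqn (\ref{sym}), we conclude the following. For every state $z=(P,K)$ and every smooth $b(\phi)$, the corresponding BTZ spacetime contains a null surface which leaves the past horizon at $v=0$ with the data $(P,b,K,0)$. We denote it by ${\cal N}(z,b)$. As long as $R>0$, its densities stay equal to $z$, and
\begin{equation}
R=P+bv,\qquad R_r=\int_0^v\left[\mu^2R-\frac{K^2}{R^3}+\left(\frac K{R^2}\right)_\phi\right]dv .
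\label{sheet}
\end{equation}
The surface ${\cal N}(z,0)$ is the Killing horizon.

A \emph{$C^k$ transition} from $z^{\rm in}$ to $z^{\rm out}$ is a $C^k$ solution of the form (\ref{metric}) near a segment $0\le v\le v_3$ of ${\cal H}$, with the following properties for some $0<v_1<v_2<v_3$.
\begin{itemize}
\item[(i)] For $v\le v_1$ and $r\le0$, we have $\psi=0$ and the metric is BTZ. The cut $v=0$ lies on its past horizon, and the densities are $z^{\rm in}$.
\item[(ii)] For $v\ge v_2$ and $r\ge0$, we have $\psi=0$ and the metric is BTZ. The surface ${\cal H}$ is its future event horizon, and the densities are $z^{\rm out}$.
\end{itemize}
By (ii), the whole BTZ exterior after some advanced time can be attached to the solution, and we regard this as done. One angle and one affine parameter are used throughout. The symmetry (\ref{sym}) thus acts on both states at once and cannot remove their difference.

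\section{Excitations with Prescribed Horizontal Charge}

This section is devoted to the proof of the following result.

\medskip\noindent
{\bf Theorem.} {\it Let $z^{\rm in}$ and $z^{\rm out}$ be states and let $k\ge2$. A $C^k$ transition from $z^{\rm in}$ to $z^{\rm out}$, in which $\psi$ is not identically zero on any generator of ${\cal H}$, exists if and only if
\begin{equation}
P^{\rm out}(\phi)>P^{\rm in}(\phi)\quad\mbox{for all }\phi .
\label{main}
\end{equation}
It can be chosen $C^\infty$ up to ${\cal H}$ from each side.}
\medskip

Necessity follows from eqn (\ref{flux}), because $\psi$ vanishes initially. For sufficiency we construct the Taylor series of the solution in $r$ in Steps 1--5, and then the spacetime in Step 6.

Several devices come from earlier work on gluing. The implicit function theorem for the transport equations, with the position of a cut among the unknowns, follows \cite{acr}. Quadratic terms were used to move charges in \cite{cr}. Backward integration, boosts and the Borsuk--Ulam theorem are used as in \cite{ku}. Long waiting times and a pulse invisible to the linear equations also appear in \cite{cz}.

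\medskip\noindent{\it Step 1. Formal solutions.}
Write $X_n=\partial_r^nX|_{r=0}$. Prescribe $\psi_0$ on $I\times S^1$, where $I$ is a compact interval. On one cut prescribe the data and all $\psi_n$ with $n\ge1$. Eqn (\ref{hor}) then gives $R_0$, $K_0$ and $R_1$ in turn, provided that $R_0$ stays positive.

Suppose that $\psi_0,\dots,\psi_{n-1}$ are known. Eqn (\ref{radial}) and $W_r=2K/R^3$ give the metric coefficients up to order $n$. Applying $\partial_r^{n-1}$ to eqn (\ref{wave}) gives
\begin{equation}
2\sqrt{R_0}\,\partial_v\big(\sqrt{R_0}\,\psi_n\big)=-\partial_\phi\big(R_0^{-1}\partial_\phi\psi_{n-1}\big)+{\cal S}_n .
\label{transport}
\end{equation}
Since $F=O(r^2)$ and $W=O(r)$, the term ${\cal S}_n$ contains only known quantities. It vanishes on any interval where $\psi_0=\dots=\psi_{n-1}=0$. Hence there is a unique power series solution, and its coefficients up to order $k$ do not depend on the $\psi_n$ with $n>k$. Moreover, suppose that $\psi_0=0$ on an interval and $\psi_1=\dots=\psi_k=0$ on one cut of it. Then, on that interval, the series agrees to order $k$ with the vacuum solution having the same cut data.

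We also need to count angular derivatives. Fix an integer $s\ge2k$, and let the inputs depend on parameters in a Banach space. We say that a function has \emph{loss} $\sigma$ if it depends smoothly on the parameters as an element of $C^l(I,C^{s-\sigma}(S^1))$ for every $l$. This property is preserved by sums, products, composition with smooth functions, and differentiation and integration in $v$. The operator $\partial_\phi$ raises the loss by one.

Assume that $\psi_0$ has loss $0$, that the cut data have losses $(0,0,1,2)$, and that $\psi_1=\dots=\psi_k=0$ on the cut. Then $R_0$, which solves a linear ordinary differential equation, has loss $0$. Further,
\begin{equation}
K_0\mbox{ has loss }1,\qquad R_n\mbox{ and }\psi_n\mbox{ have loss }2n\quad(n\le k).
\label{loss}
\end{equation}
For the proof, give the weights $0,1,2$ to $\partial_v,\partial_\phi,\partial_r$, and the weights $0,0,1,-1,-2$ to $R,\psi,K,W,F$. In each of the equations just used, no term has greater weight than the coefficient being determined. All nonzero Taylor coefficients have nonnegative weight, since $W_0=F_0=F_1=0$. By induction, each coefficient has loss at most its weight.

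\medskip\noindent{\it Step 2. The linear scalar field.}
Linearize eqn (\ref{wave}) on the background (\ref{btz}). Eqn (\ref{transport}) takes the form
\begin{equation}
\partial_v\psi_j=\sum_{i<j}v^{\,j-1-i}\left(B_{ji}+c_{ji}\,v\partial_v\right)\psi_i .
\label{lin}
\end{equation}
The $c_{ji}$ are constants, and the $B_{ji}$ are constant-coefficient operators in $\phi$ of order at most two. The leading term of $B_{j,j-1}$ is $-\partial_\phi^2/2r_+^2$.

Let $\psi_0$ have compact support in $v>0$, and let all $\psi_j$ vanish at late times. Fix $n$ and put ${\cal M}_j=\int_0^\infty v^{n-1-j}\psi_j\,dv$ for $j<n$. Integration by parts gives $\int_0^\infty v^{n-j}\partial_v\psi_j\,dv=-(n-j){\cal M}_j$. Multiplying eqn (\ref{lin}) by $v^{n-j}$ and integrating, we get
\[
-\sum_{i<j}\big(B_{ji}-(n-i)c_{ji}\big){\cal M}_i=
\begin{cases}(n-j){\cal M}_j,&1\le j<n,\\ \psi_n|_{v=0},&j=n.\end{cases}
\]
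It follows that
\begin{equation}
\psi_n|_{v=0}=D_n\int_0^\infty v^{n-1}\psi_0\,dv,\qquad
D_n=\frac1{(n-1)!}\left(\frac{\partial_\phi^2}{2r_+^2}\right)^n+\mbox{lower order},
\label{Dn}
\end{equation}
where $D_n$ has constant coefficients.

The operators $D_n$ need not be invertible. However, there is an $m_0$ such that the symbols of $D_1,\dots,D_k$ have no zero with $|m|>m_0$. Let $\Pi$ remove the Fourier modes with $|m|\le m_0$. An ordinary differential operator on the circle with nonvanishing leading coefficient has index zero, so $D_n:\Pi C^s\to\Pi C^{s-2n}$ is an isomorphism. The removed modes of $\psi_1,\dots,\psi_k$ form a real vector space of dimension $d=k(2m_0+1)$.

\medskip\noindent{\it Step 3. Pulses with given flux.}
Let $Z=C^s(S^1)\times C^{s-1}(S^1)$, and take $(p,q)\in Z$ with $p>0$. Define a number $\nu$ and a function $\tau\in C^s$ of zero mean by
\[
\nu=\frac2\pi\oint\frac qp\,d\phi,\qquad \tau'=\frac qp-\frac\nu2\cos^2\phi .
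\]
The value of $\nu$ makes $\tau$ periodic. The functions $p_\pm=\frac12p\,(1\pm\frac12\cos\phi)$ and $\tau_\pm=\tau\pm\nu\sin\phi$ satisfy
\begin{equation}
p_++p_-=p,\qquad p_+\tau_+'+p_-\tau_-'=q .
\label{split}
\end{equation}

Let $\chi$ be the $k$-th derivative of a bump function in $v>0$, normalized by $\int v\chi'^2dv=1$. Then $\int v^{n-1}\chi\,dv=0$ for $1\le n\le k$. Choose also $\chi_1,\dots,\chi_k\in C_c^\infty(0,\infty)$ with $\int v^{n-1}\chi_j\,dv=\delta_{nj}$ for $1\le n\le k$. For $\alpha$ in the unit sphere $S^d\subset\mathbb R^{d+1}$ and $a=(a_1,\dots,a_k)\in(\Pi C^s)^k$, set
\begin{equation}
\Psi=\sum_{i=0}^d\sum_\pm\alpha_i\sqrt{\frac{p_\pm}{r_+}}\;\chi\big(e^{-\tau_\pm-t_{i\pm}}v\big)+\sum_{n=1}^ka_n(\phi)\chi_n(v).
\label{seed}
\end{equation}
We fix the constants $t_{i\pm}$ so that the terms of the double sum occupy disjoint $v$-intervals, away from the supports of the $\chi_n$. One choice works for all $(p,q)$ near a given pair. All supports then lie in a fixed interval $0<v<V$, and $\Psi$ has loss $0$.

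For a single term $\Psi=Y(\phi)\chi(e^{-\tau(\phi)}v)$ we have $\int v\Psi_v^2\,dv=Y^2$ and $\int\Psi_v\Psi_\phi\,dv=-Y^2\tau'$. With eqn (\ref{split}) and $|\alpha|=1$, the full pulse therefore obeys
\begin{equation}
r_+\int\big(v\Psi_v^2,\,-\Psi_v\Psi_\phi\big)\,dv=(p,q)+{\cal Q}(a),\qquad
\int v^{n-1}\Psi\,dv=a_n,
\label{mom}
\end{equation}
where ${\cal Q}$ is quadratic in $a$. Neither expression depends on $\alpha$. We will use this freedom to cancel the low modes.

\medskip\noindent{\it Step 4. One exact small transition.}
We prove the following local statement.

{\it Let $z_*$ be a state and $w_*=(p_*,q_*)$ a smooth pair with $p_*>0$. There are $\delta,V>0$ with this property. Let $0<\lambda<\delta$, and let $z,w,b$ be smooth and within $\delta$ of $z_*,w_*,0$ in $Z,Z,C^s$ respectively. Then there are a smooth $h(\phi)$ with $|h|<1$ and a smooth $\psi_0$ supported in $0<\tilde v<V$, where $\tilde v=v-h$, such that the formal solution equal to ${\cal N}(z,b)$ for $\tilde v\ge V$ agrees to order $k$ near $\tilde v=0$ with ${\cal N}(z-\lambda^2w,b^-)$ for some $b^-$. The latter surface is parametrized by $\tilde v$.}

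The symmetry (\ref{sym}) is a bounded invertible linear map of $Z$, and it acts in the same way on $b$ and $h$ in $C^s$. We may therefore assume that $z_*$ is standard. We take as the unknown
\[
x=(p,q,\gamma,a)\in Z\times C^s\times(\Pi C^s)^k,\qquad h=\lambda^2\gamma,\qquad\psi_0=\lambda\Psi(\tilde v,\phi).
\]
At $\tilde v=V$ we set $\psi_n=0$ and use the data of the cut $v=V+h$ of ${\cal N}(z,b)$. By eqns (\ref{tilt}) and (\ref{sheet}), these have losses $(0,0,1,2)$. We integrate back to $\tilde v=0$, noting that $R_0>0$ for small $\lambda$ and $b$. Call the resulting data $(P^-,b^-,K^-,c^-)$ and $\psi_n^-$, and put $z^-=(P^-,K^-)$. Our task is to achieve
\begin{equation}
z^-=z-\lambda^2w,\qquad c^-=0,\qquad\psi_1^-=\dots=\psi_k^-=0 .
\label{goal}
\end{equation}

Consider the map
\begin{equation}
{\cal F}=\left(\frac{z-z^-}{\lambda^2},\ \frac{c^-}{\lambda^2},\ \frac{\Pi\psi_1^-}{\lambda},\dots,\frac{\Pi\psi_k^-}{\lambda}\right)
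\in Z\times C^{s-2}\times\prod_{n=1}^k\Pi C^{s-2n}.
\end{equation}
By eqn (\ref{loss}), the numerators are smooth in $(x,\lambda,z,b,\alpha)$. They all vanish at $\lambda=0$. Since $U$ is even, $\lambda\to-\lambda$ reverses $\psi$ and leaves the metric unchanged. The first two numerators are thus even in $\lambda$. By Taylor's formula, ${\cal F}$ extends smoothly to $\lambda=0$.

At $\lambda=0$, $z=z_*$ and $b=0$ we find
\begin{equation}
{\cal F}=\Big((p,q)+{\cal Q}(a),\ \ {\cal L}_+\gamma+C(p,q,a,\alpha),\ \ D_1a_1,\dots,D_ka_k\Big)
\label{F0}
\end{equation}
with some smooth map $C$. The first entry follows from eqns (\ref{flux}) and (\ref{mom}), and the last entries from eqns (\ref{Dn}) and (\ref{mom}). For the second entry, note that at $z=z_*$, $b=0$ the shift $h$ changes only the datum $R_r$. It adds ${\cal L}_+h$ to it, and $R_r$ does not occur on the right sides of eqn (\ref{hor}).

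For each $\alpha$, eqn (\ref{F0}) takes the value $(w_*,0,0)$ at
\[
x_\alpha=\big(p_*,\,q_*,\,-{\cal L}_+^{-1}C(p_*,q_*,0,\alpha),\,0\big).
\]
The derivative in $x$ at this point is block triangular. Its diagonal blocks are the identity, the $D_n$ and ${\cal L}_+$, so it is invertible. We apply the implicit function theorem, uniformly over the compact sphere $S^d$. For small $\delta$, the equation ${\cal F}=(w,0,0)$ has a unique solution $x=X(\lambda,z,w,b,\alpha)$ in a small open ball around $x_\alpha$, and $X$ is smooth.

Only the low modes of $\psi_n^-$ remain. The substitution $(\alpha,a)\to(-\alpha,-a)$ reverses $\Psi$. By uniqueness, the components $p,q,\gamma$ of $X$ are even in $\alpha$, and $a$ is odd. Hence
\[
\alpha\mapsto\big((1-\Pi)\psi_1^-,\dots,(1-\Pi)\psi_k^-\big)
\]
is a continuous odd map $S^d\to\mathbb R^d$. By the Borsuk--Ulam theorem it has a zero. At that zero all of eqn (\ref{goal}) holds.

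Finally we show that $x$ is smooth in $\phi$. Replace $\cos\phi$ and $\sin\phi$ in Step 3 by $\cos(\phi+\beta)$ and $\sin(\phi+\beta)$, and include a small $\beta$ among the parameters of $X$. Write $x^\beta(\phi)=x(\phi+\beta)$, and similarly for $z,w,b$. The equations are rotation covariant, and $x^\beta$ stays in the uniqueness ball for small $\beta$. Thus
\[
x^\beta=X(\lambda,z^\beta,w^\beta,b^\beta,\alpha,\beta).
\]
The right side is smooth in $\beta$, because $z,w,b$ are smooth functions. Evaluating at any fixed angle shows that $x\in C^\infty$. Decreasing $\delta$ gives $|h|<1$, and the local statement is proved.

\medskip\noindent{\it Step 5. Joining the pulses.}
Define $z(t)$ for $0\le t\le1$ by interpolating $P$ and $K/P$ linearly from $z^{\rm in}$ to $z^{\rm out}$. The condition (\ref{state}) is convex in these variables, so each $z(t)$ is a state. By eqn (\ref{main}), $\partial_tP>0$.

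Step 4 applies at each point of the compact curve $(z(t),\partial_tz(t))$ in $Z\times Z$. We cover this curve by finitely many of the resulting balls, taken with half their radii. Put
\[
z_j=z(j/N),\qquad w_j=N(z_j-z_{j-1}),\qquad\lambda=N^{-1/2}.
\]
For large $N$, each $(z_j,w_j)$ lies in one of the full balls, and $\lambda$ is smaller than all the radii.

We now work backwards, starting from the Killing horizon ${\cal N}(z_N,0)$. Suppose that we have a formal solution which ends in the state $z^{\rm out}$ with $R_v=0$, and which agrees with ${\cal N}(z_j,b_j)$ to order $k$ near $v=0$. Multiply the affine parameter by a large constant. This leaves all densities unchanged and makes $b_j$ as small as we please. It also stretches the interval of agreement until it contains $-1\le v\le V+1$.

We then pass to the parameter $\tilde v$ of Step 4 and add its pulse to $\psi_0$. The vanishing of $\psi$ to order $k$ is independent of coordinates, and by Step 1 higher coefficients do not affect the lower ones. The new formal solution therefore agrees to order $k$ with some ${\cal N}(z_{j-1},b_{j-1})$ near $\tilde v=0$. By eqn (\ref{tilt}), the shift of the parameter does not alter the final densities, since $R_v=0$ there.

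After $N$ steps we have a smooth $\psi_0$ with compact support in some interval $v_1<v<v_2$, where $v_1>0$. Its formal solution is exactly the final BTZ horizon at late times, and it agrees to order $k$ with ${\cal N}(z^{\rm in},b_0)$ at early times. We take $v_2$ so large that the cut $v=v_2$ lies to the future of the final bifurcation circle. We call this the outer series.

Define an inner series by the same $\psi_0$ and the same cut data, but with all $\psi_n=0$ at $v=0$. It is exactly the series of ${\cal N}(z^{\rm in},b_0)$ at early times. By Step 1, the two series agree to order $k$ everywhere.

\medskip\noindent{\it Step 6. The spacetime.}
We realize the outer series on $r\ge0$. This is a characteristic initial value problem, and we include the standard argument \cite{char} for our system.

By Borel's lemma, the outer series is the Taylor series of smooth fields $(\hat g,\hat\psi)$ of the form (\ref{metric}). We choose them equal to the final BTZ solution for $v\ge v_2$. In the wave gauge relative to $\hat g$, the field equations become a quasilinear wave system ${\cal E}(g,\psi)=0$. The error $\hat{\cal E}={\cal E}(\hat g,\hat\psi)$ vanishes to infinite order on ${\cal H}$, and identically for $v\ge v_2$.

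Graphs $r=\eta\,\theta(v)$ with $\theta'>0$ are spacelike over a compact interval if $\eta>0$ is small. Hence the segment $0\le v\le v_2$ lies inside a compact lens-shaped region foliated by such graphs. The future face of the lens lies in the set $\Omega=\{r\le0\}\cup\{v\ge v_2\}$. Let $\zeta$ be a cutoff equal to $1$ near $0$. Starting from the Cauchy data of $(\hat g,\hat\psi)$ on that face, solve backwards
\begin{equation}
{\cal E}(g,\psi)=\hat{\cal E}-1_{r>0}\,\zeta(r/\eta_1)\,\hat{\cal E}.
\end{equation}
The right side is smooth and tends to $\hat{\cal E}$ in $C^\infty$ as $\eta_1\to0$. By Cauchy stability, a smooth solution exists on the whole lens for small $\eta_1$. It equals $(\hat g,\hat\psi)$ on $\Omega$, because $\Omega$ contains its own future and the source is unchanged there.

For small $\eta_2>0$ and then small $\eta_3>0$, we have ${\cal E}=0$ in the wedge $0\le r\le\eta_3(v+\eta_2)$, $v\le v_2$, whose past face is spacelike. There the Bianchi identity gives a homogeneous linear wave equation for the gauge vector. This vector vanishes to all orders on the two null faces which bound the wedge to the future, so it vanishes in the wedge. We thus have a solution of the full equations. It differs from $(\hat g,\hat\psi)$ by terms vanishing to infinite order on ${\cal H}$. In its own Gaussian null coordinates its Taylor series is therefore the outer series.

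Fix any $v_3>v_2$. The time-reversed argument realizes the inner series on $r\le0$, $0\le v\le v_3$, by a solution equal to the initial BTZ spacetime for $v\le v_1$. The two solutions have the same derivatives up to order $k$ on ${\cal H}$. Together they form a $C^k$ solution with the properties (i) and (ii). By eqns (\ref{flux}) and (\ref{main}), $\psi$ is not identically zero on any generator. This completes the proof of the theorem.

\medskip
The surface ${\cal H}$ is indeed the event horizon of this spacetime. No future-directed causal curve passes from $r\le0$ to $r>0$. On the other hand, the curves $r=r_0e^{-v}$, $d\phi/dv=-W$ with $0\le v\le v_3$ are timelike for small $r_0>0$, and they reach the final BTZ exterior. Note also that on the spacelike slice $r=\eta(v-v_1)$, with $\eta$ small, all the matter is still outside ${\cal H}$.

\section{Discussion about Reachable Hair States}

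We draw three consequences from the theorem. Let $S=2\pi r_+/4G$ be the entropy.

First, take both states to be standard. Then a nonextremal BTZ black hole can be turned into a different one if and only if $S^{\rm out}>S^{\rm in}$. For the necessity, note that equal entropies force $\psi=0$ on ${\cal H}$ by eqn (\ref{flux}), and hence equal spins. This is a converse of the area law. In particular, we may choose $J^{\rm out}=0$ and $r_+^{\rm out}$ arbitrarily close to $r_+^{\rm in}$. The final mass then comes arbitrarily close to the irreducible value $(\mu r_+^{\rm in})^2$. The reversible limit of \cite{chr} is thus approached by exact solutions of finite duration.

Second, start from a standard state and ask for a final state with the hair $(T,\Phi)$ of eqn (\ref{sym}). The condition (\ref{main}) becomes
\begin{equation}
\frac{S^{\rm out}}{S^{\rm in}}>\frac1{\min_\phi\Phi'(\phi)} .
\label{cost}
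\end{equation}
Every element of the horizontal symmetry group therefore occurs as the memory of some process. A supertranslation of any size costs arbitrarily little entropy. A superrotation has the sharp cost (\ref{cost}).

Third, consider the normalized charges $f_m=Q^{(T)}_m/Q^{(T)}_0=\frac1{2\pi}\oint\Phi'e^{im\phi}d\phi$, for which the bound $|f_m|\le1$ was noted in \cite{h}. Suppose that we wish to write given numbers $f_1,\dots,f_n$ on a standard state, with matter crossing every generator. Put $f_0=1$ and $f_{-m}=\bar f_m$, and let $\Lambda$ be the smallest eigenvalue of the matrix $(f_{i-j})_{i,j=0}^n$. The data can be written if and only if
\begin{equation}
\Lambda>S^{\rm in}/S^{\rm out}.
\end{equation}
Indeed, by eqn (\ref{cost}) we need a smooth positive function $\Phi'-S^{\rm in}/S^{\rm out}$ with given Fourier coefficients up to order $n$. Such a function exists exactly when the Toeplitz matrix of these coefficients is positive definite \cite{gs}. For a single mode the condition reads $|f_1|<1-S^{\rm in}/S^{\rm out}$.

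Some cases lie outside the theorem. If matter misses a generator, both $P$ and $K$ are unchanged on it. Such final states lie in the closure of the set (\ref{main}), and we have not decided which of them occur. We have not treated extremal states, where ${\cal L}_+$ ceases to be invertible. For matter obeying the dominant energy condition, the third law of \cite{mrs} is an obstruction to reaching them. Also, our solutions have finite differentiability across ${\cal H}$, and their early exterior is constructed only near ${\cal H}$. We make no claim about how the matter is sent in from infinity.

It was proposed in \cite{h} that a black hole in a heat bath wanders ergodically among its horizontal states. Our result removes one possible objection, since no classical conservation law separates these states: any two of them can be driven into a common one. Whether thermal fluctuations explore them ergodically depends on the negative energy flux of the quantum theory and remains open.

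\end{document}
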